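\documentclass[onecolumn,amsmath,amssymb,pre]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The exact range of validity of the Rosenstock approximation on scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Rosenstock approximation describes the survival probability $\Phi(n,c)$ of a random walker on an infinite uncorrelated network with a concentration $c$ of static traps. If the network has nodes of degree one, we prove that $-\ln\Phi\sim\min\{v\lambda n,K(c)n^{1/3}\}$ uniformly for $c$ bounded away from one. Here $\lambda=-\ln(1-c)$, $v$ is the rate of network coverage, and $K(c)$ is an explicit integral. This holds for every degree exponent $\gamma>2$ for which a giant cluster exists. For dilute traps the approximation is asymptotically exact up to the time $n_*=[K(0)/v\lambda]^{3/2}$. At that time it fails abruptly, together with every truncated cumulant expansion. If all degrees are at least three the decay stays exponential, and its rate freezes at a critical concentration. No change of behavior occurs at $\gamma=3$.
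\end{abstract}

\maketitle

\section{Introduction}

In a scale-free network the number $k$ of links of a node has the distribution
\begin{equation}
P(k)\sim k^{-\gamma}.
\end{equation}
Such a network contains a few very well connected hubs and many poorly connected nodes. The hubs speed up the exploration of the network by a random walker, while the other nodes can hold the walker back. Trapping is sensitive to both effects, since a walker survives only if it explores little.

Gallos \cite{Gallos} simulated trapping on these networks at short and moderate times. He found the Rosenstock approximation adequate for $2<\gamma<3$, while higher cumulants were needed for $\gamma>3$. He also argued that the rare regions which govern long-time survival on lattices are absent for $\gamma<3$.

In this work we solve the problem for the infinite network. We prove one formula that covers both the Rosenstock regime and the long-time regime, and we locate the crossover between them, including its constant. Rare regions turn out to take over for every $\gamma>2$. The character of the decay is decided by the smallest degree in the network.

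\section{Random walks and the trapping problem}

Let $S_n$ be the number of distinct nodes, other than the origin, visited in $n$ steps. Averaging over the traps gives
\begin{equation}\label{phi}
\Phi(n,c)=\langle e^{-\lambda S_n}\rangle,\qquad \lambda=-\ln(1-c).
\end{equation}
With $k_j(n)$ the cumulants of $S_n$, the truncated cumulant expansion \cite{ZB} is
\begin{equation}
\Phi_J(n,c)=\exp\sum_{j=1}^J\frac{(-\lambda)^j}{j!}k_j(n).
\end{equation}
Its first member, $\Phi_1=e^{-\lambda\langle S_n\rangle}$, is the Rosenstock approximation \cite{Rosenstock}. Jensen's inequality gives $\Phi\ge\Phi_1$. On a $d$-dimensional lattice, Donsker and Varadhan \cite{DV} proved that $-\ln\Phi$ eventually grows as $\lambda^{2/(d+2)}n^{d/(d+2)}$. The crossover on lattices was studied by scaling arguments and simulations in Ref.~\cite{BBB}.

On networks, Kittas \emph{et al.} \cite{Kittas} developed a mean-field theory of trapping. Their simulations showed deviations from it when the smallest degree is below three. More is known about the return probability without traps. Bray and Rodgers \cite{BR} and Samukhin \emph{et al.} \cite{SDM} derived, non-rigorously, a decay $\exp(-\mathrm{const}\times n^{1/3})$ caused by long chains with finite side branches. The latter authors also identified the smallest degree as the decisive parameter. The exponent $1/3$ was proved on Galton--Watson trees, with unmatched constants, by Piau \cite{Piau} and by Heydenreich, M\"uller and Terveer \cite{HMT}. An and Pan \cite{AP} treated a return probability weighted by the range on the regular tree.

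We take the picture of decorated chains from Refs.~\cite{BR,SDM}. From Ref.~\cite{HMT} we take the idea of bounding the chance that the walker itself meets an atypical region. The crossover below is an instance of the competition between many small terms and one large term in sums with stretched-exponential tails \cite{Nagaev}. The freezing transition resembles the collapse of self-attracting walks with drift \cite{IV}. To our knowledge, the range of validity of $\Phi_J$ on networks has not been determined before.

\section{The model}

We use the configuration model with degree distribution $P(k)$, $k\ge1$, of finite mean $\langle k\rangle$. Put
\begin{equation}
q_j=\frac{(j+1)P(j+1)}{\langle k\rangle},\qquad f(x)=\sum_{j\ge0}q_jx^j .
\end{equation}
We assume $1<f'(1)\le\infty$, the condition for a giant cluster. Nothing else is assumed about the tail of $P(k)$. Each node is a trap independently with probability $c$. The walker starts at a random non-trap node of the largest cluster and jumps to a uniformly chosen neighbor at each step.

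We let the number of nodes tend to infinity first. The network seen from a random node then converges locally to a tree, whose root has $k$ children with probability $P(k)$ and whose other nodes have $j$ children with probability $q_j$. Starting in the largest cluster amounts to conditioning on the event $\mathcal I$ that this tree is infinite \cite{Hofstad}. We write $\PP$ for the joint law of the tree, the traps and the walk $(X_t)$. The brackets in Eq.~(\ref{phi}) denote $\EE[\,\cdot\mid\mathcal I]$. The law of the walk from $x$ in a fixed environment is $\mathsf P_x$, and $d_x$ is the degree of $x$.

We also need the \emph{planted} tree, with law $\QQ$. Its root has offspring law $(q_j)$ and one extra neighbor, called the stem. The walk starts at the root, and $H$ is the time at which it hits the stem. Let $\Psi(t)$ be the $\QQ$-probability that $X_0,\dots,X_t$ avoid the stem and all traps. Three standard facts will be used.
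\begin{enumerate}
\item[(F1)] When a node is first visited, its subtree, with its traps, is independent of the past. Together with its parent, it forms a planted tree.
\item[(F2)] The walk on an infinite tree of this kind is almost surely transient \cite{Lyons}, so $\alpha=\QQ(H=\infty)>0$.
\item[(F3)] If the root degree has the law $kP(k)/\langle k\rangle$, the environment seen from the walker is stationary and reversible \cite{LPP95}.
\end{enumerate}

For $c>0$ the walker on an infinite tree eventually hits a trap. Decompose over the time $t+1$ at which this happens. Replacing $P(k)$ by $kP(k)/\langle k\rangle$ at the root costs at most a factor $\langle k\rangle$. Reversing the path by (F3) then makes the trap play the role of the stem. Hence
\begin{equation}\label{reverse}
(1-c)\,\PP(\mathcal I)\,\Phi(n,c)\le\langle k\rangle\sum_{t\ge n}\Psi(t).
\end{equation}
Below, $C$ denotes a constant that may change from line to line.

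\section{Results}

\subsection{Range of validity of the approximations}

Suppose first that $P(1)>0$, as in Ref.~\cite{Gallos}. The function $x/f(x)$ has its maximum $s_*>1$ at a point $h_*\in(0,1)$. For $0<s\le s_*$, let $h(s)\le h_*$ be the smallest root of $h=sf(h)$. It equals $\EE[s^{|T|};|T|<\infty]$, where $T$ is a tree with offspring law $(q_j)$. Define
\begin{equation}\label{g}
\theta_*=\tfrac12(\lambda+\ln s_*),\qquad g(\theta)=-\ln\big[sf'(h(s))\big]\quad\text{at }s=e^{2\theta-\lambda}.
\end{equation}
The function $g$ is smooth on $[0,\theta_*)$ and decreases continuously to $g(\theta_*)=0$. Put
\begin{equation}\label{K}
\kappa(c)=\int_0^{\theta_*}\sqrt{\frac{g(\theta)}{\theta}}\,d\theta,\qquad
K(c)=\min_{u>0}\big(\kappa u^{-1/2}+u\big)=3\Big(\frac{\kappa}{2}\Big)^{2/3}.
\end{equation}
The function $K$ is continuous and increasing on $[0,1)$. In contrast to the lattice case, $K(0)>0$.

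\begin{theorem}\label{T1}
Let $P(1)>0$. There is $v\in(0,1]$ such that $\langle S_n\rangle=vn+O(\sqrt n)$. For every $c_0<1$, as $n\to\infty$,
\begin{equation}\label{main}
-\ln\Phi(n,c)=[1+o(1)]\,\min\{v\lambda n,\;K(c)\,n^{1/3}\}
\end{equation}
uniformly in $0<c\le c_0$.
\end{theorem}

For dilute traps we can control $\Phi$ itself, and not only its logarithm. Let
\begin{equation}
n_*=\big[K(0)/v\lambda\big]^{3/2}.
\end{equation}

\begin{theorem}\label{T2}
Let $P(1)>0$, fix $\delta\in(0,1)$ and $J\ge1$, and let $c\to0$.

(a) Uniformly for $n\le(1-\delta)n_*$, we have $\Phi/\Phi_J\to1$.

(b) Uniformly for $n\ge(1+\delta)n_*$, we have $\Phi/\Phi_1\to\infty$. Also $\Phi/\Phi_J\to\infty$, uniformly for $(1+\delta)n_*\le n\le\lambda^{-2}$.

(c) Conditioned on survival, and with $n\to\infty$, the ratio $S_n/n$ tends in probability to $v$ in case (a) and to $0$ in case (b).
\end{theorem}

Higher cumulants are therefore not needed before $n_*$, and they do not postpone the breakdown. Networks without poorly connected nodes behave differently.

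\begin{theorem}\label{T3}
Let the smallest degree be $m+1\ge3$, and put $\rho=2\sqrt m/(m+1)$.

(a) The limit $v=\lim\langle S_n\rangle/n>0$ exists, and $|\ln\Phi(n,c)+v\lambda n|\le C(1+\lambda^2n)$ for all $n$ and all small $c$.

(b) The rate $\mu(c)=-\lim n^{-1}\ln\Phi(n,c)$ exists. There is a critical concentration $c_*$, with
\[
0<c_*\le1-\frac{m-1}{(m+1)\sqrt m},
\]
such that $\mu$ is strictly increasing on $[0,c_*]$ and equals $-\ln\rho$ on $[c_*,1)$.
\end{theorem}

We first treat a fixed concentration. That result gives the tail of the time between regenerations of the walk, from which Theorems~\ref{T1} and \ref{T2} follow. Until Sec.~\ref{sec:three} we assume $P(1)>0$.

\subsection{Trapping at fixed concentration}

\begin{proposition}\label{P1}
For fixed $c\in(0,1)$, $\ln\Phi(n,c)=-[K(c)+o(1)]n^{1/3}$.
\end{proposition}

\subsubsection{Lower bound}

We construct a dead-end chain whose side branches grow heavier towards its closed end. Fix $\theta_1\in(0,\theta_*)$. Let $u(r)$ solve $u'=-\sqrt{g(u^2)}$ with $u(0)=\sqrt{\theta_1}$, up to the point $r_0$ where $u$ vanishes. A change of variable and an integration by parts give
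\begin{equation}
I_1:=\int_0^{r_0}\!g(u^2)\,dr=\frac12\int_0^{\theta_1}\!\sqrt{\frac{g}{\theta}}\,d\theta,\qquad
I_2:=-\int_0^{r_0}\!u^2g'(u^2)\,dr=I_1-\sqrt{\theta_1g(\theta_1)} .
\end{equation}
Both tend to $\kappa/2$ as $\theta_1\to\theta_*$. Set $\eps=(\kappa/2n)^{2/3}$, $\ell=\lfloor r_0/\sqrt\eps\rfloor$ and $\phi_i=u(i\sqrt\eps)$.

Consider trees whose root $x_0$ has degree one and starts a path $x_0,\dots,x_{\ell+1}$, where $x_{\ell+1}$ has an infinite subtree. Require each $x_i$, $1\le i\le\ell$, to form with its side branches a finite trap-free bush of $\sigma_i$ nodes. The path is determined by the tree. The probability of given sizes is thus a positive constant times $\prod_iw(\sigma_i)$, where
\begin{equation}
\sum_\sigma w(\sigma)e^{2\theta\sigma}=e^{2\theta-\lambda}\sum_jjq_j\,h(e^{2\theta-\lambda})^{j-1}=e^{-g(\theta)} .
\end{equation}
Under the tilted laws $w(\sigma)\exp[2\phi_i^2\sigma+g(\phi_i^2)]$, the $\sigma_i$ are independent, with means $-g'(\phi_i^2)/2$ and bounded variances. With tilted probability tending to one, therefore,
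\begin{equation}\label{typ}
\sum_i2\sigma_i\phi_i^2=[I_2+o(1)]\eps^{-1/2},\qquad\sum_i\sigma_i<\ell^2 .
\end{equation}
Undoing the tilt, such trees have probability at least $\exp\{-[I_1+I_2+o(1)]\eps^{-1/2}\}$.

Let $U$ consist of $x_0$ and the bushes. Take the test function equal to $\phi_i$ on the $i$th bush, to $\phi_1$ at $x_0$, and to zero outside $U$. Its squared differences along the links add up to $[I_1+o(1)]\sqrt\eps$. The degrees in the $i$th bush add up to $2\sigma_i$. By Eq.~(\ref{typ}) and the variational principle, the walk killed outside $U$ has largest eigenvalue $\Lambda\ge1-[I_1/I_2+o(1)]\eps$.

From the node $x$ where the positive eigenfunction is maximal, the walker stays in $U$ for $n$ steps with probability at least $\Lambda^n$. The only exit from $U$ is $x_{\ell+1}$. By the gambler's ruin formula, a walker from $x_0$ reaches $x$ before this exit with probability at least $1/|U|\ge\ell^{-2}$. Hence
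\[
-\ln\Phi\le[I_1+I_2+o(1)]\eps^{-1/2}+[I_1/I_2+o(1)]\eps n .
\]
Letting $\theta_1\to\theta_*$ turns the right side into $K(c)n^{1/3}$.

\subsubsection{Slowly relaxing regions are rare}

The next lemma shows that no other structure is more likely than this chain.

\begin{lemma}\label{L1}
Fix $c\in(0,1)$ and $\kappa'<\kappa(c)$. For all small $\eps$ and every depth $D$, some nodes of the planted tree can be declared $\eps$-bad so that the following hold.

(i) Whether a node is bad depends only on its depth and its subtree, and has probability at most $\exp(-\kappa'\eps^{-1/2})$.

(ii) Let $U$ be the set of nodes of depth below $D$, stem excluded, that are neither bad nor traps. Then $\mathsf P_x(X_t=x,\ X_0,\dots,X_t\in U)\le(1-\eps)^t$ for all $x$ and $t$.

(iii) What lies below a trap does not affect which of its ancestors are bad. Turning a node with no bad ancestor into a trap creates no bad node.
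\end{lemma}

\emph{Proof.} Choose $\delta\in(0,1)$ and $0<\theta_0<\theta_1<\theta_*$ with $(1-\delta)\int_{\theta_0}^{\theta_1}\sqrt{g/\theta}\,d\theta>\kappa'$. Define the decreasing function
\[
y(\theta)=(1-\delta)\sqrt{g(\theta)/(\eps\theta)},\qquad y_0=y(\theta_0)=B/\sqrt\eps ,
\]
where $B$ does not depend on $\eps$. A large constant $A$ will be fixed later. Terms $o(1)$ refer to $\eps\to0$ at fixed $A$, uniformly in the depth.

Let $R(M)=1+M/(1-\eps M)$ if $\eps M<1$, and $R(M)=\infty$ otherwise. We assign numbers $Y_x\in[-A,y_0]$ from depth $D$ upwards. Traps and nodes at depth $D$ receive $Y_x=-A$. At any other node put
\begin{equation}
M_x=1+\sum_{w\ \mathrm{child\ of}\ x}Y_w .
\end{equation}
If $R(M_x)>y_0$, declare $x$ bad and put $Y_x=-A$. Otherwise put $Y_x=\max\{-A,R(M_x)\}$. Property (iii) follows because $R$ is increasing and traps carry the smallest value.

For (ii), let $\phi$ vanish outside $U$, and give the link $xw$ the energy $(\phi_x-\phi_w)^2-\eps(\phi_x^2+\phi_w^2)$. We claim that the links below $x$, together with the link to its parent $p$, have total energy at least $-\eps Y_x\phi_p^2$. We argue by induction from depth $D$ upwards. If $x\notin U$, then $\phi_x=0$ and the total is at least $(1-\eps)\phi_p^2\ge\eps A\phi_p^2$. If $x\in U$, the total is at least
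\[
(\phi_p-\phi_x)^2-\eps\phi_p^2-\eps M_x\phi_x^2\ \ge\ -\eps R(M_x)\phi_p^2 ,
\]
by minimization over $\phi_x$. This proves the claim. Since $\phi$ vanishes at the stem, the energy of the whole tree is nonnegative. This says that the walk killed outside $U$ has spectral radius at most $1-\eps$, which gives (ii).

For (i), let $\vartheta(y)$ be the inverse of $y(\theta)$ on $[y(\theta_1),y_0]$, continued by $\theta_1$ on the left and by $\theta_0$ on the right. For small $\eps$,
\begin{equation}\label{slack}
\vartheta(y)\,\eps y^2\le(1-\delta)\,g(\vartheta(y)),\qquad -A\le y\le y_0 .
\end{equation}
Put $V(y)=\int_0^y\vartheta$ for $y\ge0$ and $V(y)=\theta_0y$ for $y<0$. Put also $L_y(z)=\vartheta(y)z$ for $z\ge0$ and $L_y(z)=\theta_0z$ for $z<0$. The function $L_y$ is increasing and subadditive, and
\begin{equation}\label{VL}
V(y+z)\le V(y)+L_y(z)\quad\text{for all }z,\qquad L_y(z)\le V(z)\quad\text{for }z\le y .
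\end{equation}
In particular $V$ is subadditive. Moreover $V(y_0)\ge\int_{\theta_0}^{\theta_1}y(\theta)\,d\theta$.

Call $x$ \emph{light} if its subtree $T_x$ has at most $A$ nodes, contains no trap, and does not reach depth $D$. Then $Y_x=2|T_x|+o(1)$. Let
\[
a_i=\EE[e^{V(Y_x)};\ x\text{ not light}]\qquad\text{for }x\text{ at depth }i .
\]
We show by downward induction that $a_i\le\eta$ for a suitable small $\eta$. If $Y_x>-A$, then $|M_x|\le y_0$ and
\begin{equation}\label{expand}
Y_x=1+M_x+\eps M_x^2+o(1),\qquad \eps M_x^2\le B^2 .
\end{equation}
There are three contributions to $a_i$.

First, the event $Y_x=-A$ contributes at most $e^{-\theta_0A}$. This is the only contribution at depth $D$.

Second, suppose that $Y_x>-A$ and all children of $x$ are light. Then $T_x$ is finite and trap-free, with more than $A$ nodes. Equation (\ref{expand}) gives $V(Y_x)\le\theta_1(3+B^2)+2\theta_*|T_x|$. The contribution is at most
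\[
e^{\theta_1(3+B^2)}\,\EE[s_*^{|T|};A<|T|<\infty],
\]
which tends to zero as $A\to\infty$ because $h(s_*)<\infty$.

Third, suppose that $Y_x>-A$ and some child is not light. Among such children select one with the largest value $y$, and let $\sum'$ run over all the other children. Since $M_x^2-y^2\le2y_0(1+\sum'|Y_w|)$, Eqs.~(\ref{VL}) and (\ref{expand}) give
\[
V(Y_x)\le V(y)+\vartheta(y)(2+\eps y^2)+o(1)+{\sum}'\big[L_y(Y_w)+2\theta_1B\sqrt\eps\,|Y_w|\big].
\]
Given $y$, we average the exponential of each bracket. Light children give at most $h(e^{2\vartheta(y)-\lambda})+o(1)$. The others have $Y_w\le y$, so by Eq.~(\ref{VL}) they give at most $e^{2\theta_1B^2}a_{i+1}$. Summing over the number of children and the position of the selected one produces $f'$. The node $x$ is not a trap, which gives a factor $e^{-\lambda}$. By Eq.~(\ref{slack}), the third contribution is at most $a_{i+1}$ times
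\[
\sup_{\theta_0\le\theta\le\theta_1}e^{2\theta-\lambda+(1-\delta)g(\theta)+o(1)}\,
f'\Big(h(e^{2\theta-\lambda})+o(1)+e^{2\theta_1B^2}a_{i+1}\Big).
\]
Without the small terms this supremum equals $e^{-\delta g(\theta_1)}<1$, by Eq.~(\ref{g}). The function $f'$ is evaluated only below $h_*<1$, so the tail of $P(k)$ causes no divergence.

Now fix $\eta$ so small that the supremum is at most some $r_1<1$ whenever $a_{i+1}\le\eta$ and $\eps$ is small. Then fix $A$ so that the first two contributions add up to at most $(1-r_1)\eta$. This closes the induction.

For $\eta$ small it follows that $\EE e^{V(Y_w)}\le h(e^{2\theta_1-\lambda})+o(1)+\eta\le1$. Subadditivity then gives $\EE e^{V(M_x)}\le e^{\theta_1}$. A bad node has $M_x\ge y_0-B^2-2$. By Markov's inequality it has probability at most $Ce^{-V(y_0)}$, which proves (i). $\square$

\subsubsection{Upper bound}

Lemma~\ref{L1}(ii) controls closed loops only. We now show that a walk of small range consists mostly of a few loops.

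\begin{lemma}\label{L2}
Let $U$ satisfy Lemma~\ref{L1}(ii) with $\eps\le Ct^{-2/3}$. Uniformly in the tree, the starting node and $u\le t$, the probability that $X_0,\dots,X_u$ stay in $U$ and cover at most $t^{0.4}$ nodes is at most $\exp[-\eps u+o(t^{1/3})]$.
\end{lemma}

\emph{Proof.} Attach an infinite ray to the stem, which does not change the event. The mean exit time from a connected set $W$ of $j$ nodes is at most $\sum_{x\in W}d_x\mathcal R_x$, where $\mathcal R_x$ is the effective resistance from $x$ to the complement of $W$. If $x$ has $b\ge1$ neighbors outside $W$, then $d_x\mathcal R_x\le(j-1+b)/b\le j$. The remaining nodes have $\mathcal R_x\le j$ and total degree at most $2j$. The mean exit time is thus at most $3j^2$, and the mean time needed to visit $r$ nodes is at most $r^3$.

Cut the time into blocks of length $\lceil t^{1/2}\rceil$. Call a block rich if it covers at least $t^{0.1}$ nodes, and poor otherwise. Given the past, a block is poor with probability at most $Ct^{-0.2}$. By the binomial bound, more than $t^{0.45}$ blocks are poor with probability at most $\exp(-t^{0.45})$, which is negligible.

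Otherwise, take the first rich block and the last block that shares a node with it. If they differ, a closed loop covers all the blocks between them. Repeat with the next rich block after this pair, and so on. The selected rich blocks cover disjoint sets of nodes, so there are at most $t^{0.3}$ of them. We obtain at most $t^{0.3}$ time-disjoint loops, of total duration at least $u-O(t^{0.95})$.

Their endpoints can be chosen in $\exp[O(t^{0.3}\ln t)]$ ways. By the Markov property, each choice has probability at most $(1-\eps)^{u-O(t^{0.95})}$. Since $\eps t^{0.95}=o(t^{1/3})$, the lemma follows. $\square$

We now bound $\Psi(t)$. Paths covering more than $t^{0.4}$ nodes contribute at most $\exp(-\lambda t^{0.4})$, so consider only the others. Take $D=t+1$ and a small $\Delta>0$. Let $\eps_i=i\Delta t^{-2/3}$ for $0\le i\le\lceil K(c)/\Delta\rceil$, and let $U_i$ be the corresponding sets. No node is $\eps_0$-bad, and for $\eps_0=0$ the bound of Lemma~\ref{L2} is trivial. Paths that meet no bad node for any $i$ contribute at most $\exp\{-[K(c)+o(1)]t^{1/3}\}$, by Lemma~\ref{L2}.

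For any other path, let $i\ge1$ be the smallest index for which it meets an $\eps_i$-bad node, and let $s$ be the first time it does so. The whole path lies in $U_{i-1}$. Let $E_s$ be the event that $X_s$ is a new node, and that $X_0,\dots,X_{s-1}$ lie in $U_{i-1}$ and cover at most $t^{0.4}$ nodes. Let $E_s'$ be the event that $E_s$ holds once $X_s$ is turned into a trap.

By Lemma~\ref{L1}(iii), $E_s\subset E_s'$, and $E_s'$ does not depend on the subtree of $X_s$. Therefore (F1) gives
\[
c\,\QQ(E_s')=\QQ(E_s',\ X_s\text{ is a trap})\le\QQ(E_s),
\]
and consequently
\[
\QQ(E_s,\ X_s\text{ is }\eps_i\text{-bad})\le c^{-1}\exp(-\kappa'\eps_i^{-1/2})\,\QQ(E_s).
\]
Apply Lemma~\ref{L2} to $E_s$, and again, conditionally on the environment, to the path after time $s$. The pair $(i,s)$ contributes at most
\[
\exp\big[-\kappa'\eps_i^{-1/2}-\eps_{i-1}t+o(t^{1/3})\big]\le\exp\big\{-[3(\kappa'/2)^{2/3}-\Delta+o(1)]t^{1/3}\big\}.
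\]
There are $O(t)$ pairs. Letting $\Delta\to0$ and $\kappa'\to\kappa$ gives $\ln\Psi(t)\le-[K(c)+o(1)]t^{1/3}$. Equation (\ref{reverse}) completes the proof of Proposition~\ref{P1}. $\square$

\subsection{Network coverage}

This subsection concerns the walk without traps. Call $t\ge1$ a regeneration time if $X_t$ is a new node and $X_{t-1}$ is never visited again. On $\mathcal I$ there are infinitely many such times $\tau_1<\tau_2<\cdots$. By (F1), the increments
\[
(\Delta\tau_i,\Delta S_i)=(\tau_{i+1}-\tau_i,\ S_{\tau_{i+1}}-S_{\tau_i})
\]
are independent of each other and of the path up to $\tau_1$. Each has the law of $(\tau_1,S_{\tau_1})$ under $\QQ(\,\cdot\mid H=\infty)$ \cite{LPP96}.

\begin{lemma}\label{L3}
$\PP(\tau_2>t\mid\mathcal I)\le\exp\{-[K(0)+o(1)]t^{1/3}\}$.
\end{lemma}

\emph{Proof.} We first show that a walker which returns to the stem is exponentially unlikely to have covered many nodes. Let $G_j$ be the event that a $j$th node $x$ is discovered before time $H$. Let $Z_j$ be the conditional probability of $H<\infty$ given the history up to that discovery, or up to $H$ if this comes first. The history includes the degrees of the earlier nodes but not that of $x$. The sequence $Z_j$ is a martingale with values in $[0,1]$.

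On $G_j$, the walker must first return from $x$ to its parent, which has mean probability $1-\alpha$. Its chance of then reaching the stem is largest when $x$ has no children. So learning that $x$ has no children, which happens with probability $q_0>0$, multiplies $Z_j$ by at least $1/(1-\alpha)$.

A nonnegative variable $\xi$ of mean one satisfies $\EE\sqrt\xi=1-\frac12\EE(\sqrt\xi-1)^2$. Together with Jensen's inequality, this shows that on $G_j$ the conditional mean of $\sqrt{Z_{j+1}}$ is at most $e^{-b}\sqrt{Z_j}$, for a constant $b>0$. Thus
\begin{equation}\label{return}
\QQ(G_j,\ H<\infty)=\QQ[Z_j;G_j]\le\QQ[\sqrt{Z_j};G_j]\le e^{-b(j-1)} .
\end{equation}

Now divide the walk into attempts to regenerate. An attempt starts at a new node and fails when the walker returns to the parent of that node. The next attempt starts at the next new node. By (F1) the attempts are independent planted walks, and the first one that never fails starts at $\tau_1$. Hence $S_{\tau_1}-1$ is the total range of the failed attempts.

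By Eq.~(\ref{return}), for small $b'>0$ the expectation of $e^{b'\times\mathrm{range}}$ over the failure event is close to $1-\alpha<1$. Summing a geometric series shows that $S_{\tau_1}$ has an exponential tail. The same argument applies to $\Delta S_1$, and so $S_{\tau_2}$ has an exponential tail.

Choose $C_1$ so large that $\PP(S_{\tau_2}>C_1t^{1/3}\mid\mathcal I)\le\exp[-K(0)t^{1/3}]$ for large $t$. For any $c>0$,
\[
\PP(S_t\le C_1t^{1/3}\mid\mathcal I)\le e^{\lambda C_1t^{1/3}}\,\Phi(t,c).
\]
If $\tau_2>t$, one of these two events occurs. Apply Proposition~\ref{P1} and let $c\to0$. $\square$

In particular $\tau_1$ and $\Delta\tau_i$ have moments of all orders. Put
\[
v=\langle\Delta S_1\rangle/\langle\Delta\tau_1\rangle,\qquad \zeta_i=v\Delta\tau_i-\Delta S_i .
\]
The $\zeta_i$ are centered, $|\zeta_i|\le\Delta\tau_i$, and
\[
|S_n-vn|\le\tau_1+\max_{l\le n}\Big|\sum_{i\le l}\zeta_i\Big|+\max_{i\le n}\Delta\tau_i .
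\]
The Doob and Marcinkiewicz--Zygmund inequalities give
\begin{equation}\label{moments}
\langle|S_n-vn|^j\rangle\le C_jn^{j/2}.
\end{equation}
Hence $\langle S_n\rangle=vn+O(\sqrt n)$, and $k_j(n)=O(n^{j/2})$ for $j\ge2$. Consequently
\begin{equation}\label{PhiJ}
\ln\Phi_J=-v\lambda n+O(\lambda\sqrt n),
\end{equation}
for all $n$ if $J=1$, and for $n\le\lambda^{-2}$ if $J\ge2$.

\subsection{The crossover}

\begin{lemma}\label{L4}
For each $K'<K(0)$ there is $C$ such that $\langle e^{\lambda(vn-S_n)}\rangle\le C$ whenever $v\lambda\le K'n^{-2/3}$.
\end{lemma}

\emph{Proof.} The condition implies $v\lambda t\le K't^{1/3}$ for all $t\le n$. By Lemma~\ref{L3}, $\exp(K'\tau_2^{1/3})$ times any power of $\tau_2$ has a finite mean.

Let $\xi=v\min(\Delta\tau_1,n)-\Delta S_1$. Then $\langle\xi\rangle\le0$, $|\xi|\le\Delta\tau_1$ and $\lambda\xi\le K'\Delta\tau_1^{1/3}$. Taylor's formula gives $\langle e^{\lambda\xi}\rangle\le1+C\lambda^2$. The weights $p_t=\langle e^{\lambda\zeta_1};\Delta\tau_1=t\rangle$ therefore satisfy $\sum_{t\le n}p_t\le1+C\lambda^2$.

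Define $u_0=1$ and $u_l=\sum_{t=1}^lp_tu_{l-t}$. By induction, $u_l\le(1+C\lambda^2)^l$ for $l\le n$. Decomposing at the first and the last regeneration time up to $n$, we obtain
\begin{align*}
\langle e^{\lambda(vn-S_n)}\rangle\le{}&e^{v\lambda n}\,\PP(\tau_1>n\mid\mathcal I)\\
&+\sum_{s+l+t=n}\langle e^{v\lambda s};\tau_1=s\rangle\;u_l\;e^{v\lambda t}\,\PP(\Delta\tau_1>t\mid\mathcal I).
\end{align*}
The first term and the sums over $s$ and $t$ are bounded, by Lemma~\ref{L3}. Hence
\begin{equation}\label{renewal}
\langle e^{\lambda(vn-S_n)}\rangle\le C(1+C\lambda^2)^n .
\end{equation}
This is bounded, because $\lambda^2n=O(n^{-1/3})$. $\square$

\emph{Proof of Theorem~\ref{T1}.} It suffices to consider sequences $c=c_n$ that converge. If the limit is positive, Eq.~(\ref{main}) follows from Proposition~\ref{P1}, the monotonicity of $\Phi$ in $c$, and the continuity of $K$.

Suppose that $c_n\to0$. Jensen's inequality gives $-\ln\Phi\le[1+o(1)]v\lambda n$. Comparison with an arbitrarily small fixed concentration gives $-\ln\Phi\le[K(0)+o(1)]n^{1/3}$.

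For the opposite inequality, apply Lemma~\ref{L4} with $\min(\lambda,K'n^{-2/3}/v)$ in place of $\lambda$. By monotonicity,
\[
-\ln\Phi\ge\min\{v\lambda n,K'n^{1/3}\}-C .
\]
Letting $K'\to K(0)$ settles the case $\lambda n\to\infty$. If $\lambda n$ stays bounded, Eq.~(\ref{moments}) gives $|\Phi-e^{-v\lambda n}|\le C\lambda\sqrt n=o(\lambda n)$, which is again Eq.~(\ref{main}). $\square$

\emph{Proof of Theorem~\ref{T2}.} In case (a) we have $\lambda^2n\to0$. By Eq.~(\ref{moments}), the variable $W=e^{\lambda(vn-S_n)}$ tends to one in probability. Also $v\lambda\le(1-\delta)^{2/3}K(0)n^{-2/3}$, so Lemma~\ref{L4} still applies when $\lambda$ is multiplied by a constant slightly above one. Thus $W$ is uniformly integrable and $\langle|W-1|\rangle\to0$. With Eq.~(\ref{PhiJ}) this proves (a). Conditioning on survival reweights paths by $W/\langle W\rangle$, so the first half of (c) follows as well.

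In case (b) we have $v\lambda n\ge(1+\delta)^{2/3}K(0)n^{1/3}$. Theorem~\ref{T1} gives $\ln\Phi=-[K(0)+o(1)]n^{1/3}$, and Eq.~(\ref{PhiJ}) proves (b).

The same asymptotic form of $\ln\Phi$ holds at $\lambda'=(1+\delta)^{-1/3}\lambda$. Conditioned on survival, the mean of $e^{(\lambda-\lambda')S_n}$ is the ratio of these two survival probabilities, which is $\exp[o(n^{1/3})]$. Since $(\lambda-\lambda')n$ is at least a constant times $n^{1/3}$, Markov's inequality gives $S_n/n\to0$. $\square$

\subsection{Networks of smallest degree at least three}\label{sec:three}

\emph{Proof of Theorem~\ref{T3}.} Each step moves away from the root with probability at least $2/3$. The increments of the distance therefore dominate those of a walk on the integers with this bias. Whenever that walk reaches a new maximum below which it never falls again, our walk regenerates. Such times have exponential tails, and hence so does $\tau_2$.

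Equation (\ref{moments}) thus remains valid. The derivation of Eq.~(\ref{renewal}) now works for all $n$ and all small $\lambda$. Together with Jensen's inequality, this proves (a).

For (b), let $F(x,y)$ be the mean of $\rho^{-t}$, where $t$ is the time taken to go from $x$ to its neighbor $y$. Paths that never arrive count as zero. The function $F$ is the smallest nonnegative solution of
\[
\rho\,d_xF(x,y)=1+F(x,y)\sum_{w\sim x,\,w\ne y}F(w,x).
\]
Comparison with a supersolution gives
\begin{equation}\label{F}
F(x,y)\le\frac1{\rho d_x-(d_x-1)/\sqrt m}=\frac{\sqrt m}{1+d_x(m-1)/(m+1)}\le\frac1{\sqrt m}.
\end{equation}
In particular $\QQ(t<H<\infty)\le\rho^t$.

Fix $c>0$, and let $A_n=\QQ[e^{-\lambda S_n};H>n,\ X_n\text{ new}]$. By (F1), $A_{n+n'}\ge A_nA_{n'}$. Hence $\mu=-\lim n^{-1}\ln A_n$ exists, and $A_n\le e^{-\mu n}$. Also $\Phi(n,c)\ge e^{-\lambda}A_{n-1}$, so $\mu>0$ by (a) and monotonicity in $c$.

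With positive probability all nodes up to depth $r$ have exactly $m$ children. The walker can stay among them for a long time and then reach a new node in at most $r+1$ steps. Its range stays bounded, and the decay rate of staying tends to $-\ln\rho$ as $r\to\infty$. So $\mu\le-\ln\rho$.

After time $t$ the planted walker either finds a new node or first hits the stem. Therefore
\[
\Psi(t)\le\sum_{t'>t}A_{t'}+\rho^t\le Ce^{-\mu t}.
\]
By Eq.~(\ref{reverse}), $\mu$ is the decay rate of $\Phi$.

Equation (\ref{F}) also gives
\[
\sum_{y\sim x}F(x,y)\le\beta:=\sqrt m\,\frac{m+1}{m-1},\qquad
\sum_n\rho^{-n}\,\mathsf P_y(X_n=y)\le\frac{2m}{m-1}.
\]
The range $S_n$ is at least the distance of $X_n$ from the root. Summing over the endpoint, and factorizing along the shortest path to it, we find
\[
\sum_n\rho^{-n}\Phi(n,c)\le\frac{2m}{m-1}\sum_{r\ge0}[(1-c)\beta]^r .
\]
Thus $\mu=-\ln\rho$ for $c>1-1/\beta$.

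Finally, $\mu$ is concave in $\lambda$ by H\"older's inequality. It is nondecreasing, and $0\le\mu\le v\lambda$. It therefore increases strictly until it reaches $-\ln\rho$, at some $c_*\in(0,1-1/\beta]$, and is constant afterwards. $\square$

\section{Summary}

We have found the range of validity of the Rosenstock approximation on infinite uncorrelated networks. When nodes of degree one are present and traps are dilute, it is asymptotically exact up to $n_*=[K(0)/v\lambda]^{3/2}$. Beyond that time the survival probability follows a stretched exponential with the constant of Eq.~(\ref{K}), and the coverage rate of the survivors drops from $v$ to zero. When all degrees are at least three the decay remains exponential, and above a critical concentration additional traps no longer change its rate.

None of these statements distinguishes $\gamma<3$ from $\gamma>3$. The degree exponent enters only through constants. At the crossover, $-\ln\Phi\sim K(0)^{3/2}(v\lambda)^{-1/2}$, so the breakdown is hard to observe when $K(0)$ is large. This may explain why the simulations of Ref.~\cite{Gallos} detected it only on the sparser networks.

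We have not treated a smallest degree of exactly two, or the case $\gamma\le2$ of infinite mean degree. Corrections due to a finite number of nodes, and the prefactor of the stretched exponential, are also outside the scope of these results.

\end{document}
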